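\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zn}{\mathbb{Z}}
\newcommand{\qnz}{\mathbb{Q}_{+}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\be}{\bm{e}}
\newcommand{\act}{\xrightarrow}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fast}{\mathbf{F}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.} }

\title{Optimal Automata for Systems with Continuous Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous counters relax ordinary counters by allowing each instruction to be executed with a fractional weight. Balasubramanian, Hague, Majumdar, Thinniyam and Zetzsche proved that the instruction sequences between two configurations form an effectively regular language. Their bounds on the size of an automaton were non-elementary from below and Ackermannian from above, and they asked whether a primitive-recursive construction exists.

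We show that none exists, and we determine the exact level of the fast-growing hierarchy for every number of instructions. With $k\ge4$ instructions and input size $n$, a deterministic automaton can be computed in time $F_{k-1}(e(n))$ with $e$ elementary, and even nondeterministic automata may need $F_{k-1}(\Omega(n))$ states. With at most three instructions, the construction is elementary.

We also prove that language inclusion and equivalence for labelled automata with continuous counters are Ackermann-complete.
\end{abstract}

\section{Introduction}

Models of concurrent software use counters to record how many threads, messages or agents are present. The basic such model, the vector addition system (VAS), is expensive to analyse: its reachability problem is Ackermann-complete~\cite{CO,Leroux,LS}. A standard remedy goes back to David and Alla~\cite{DA}. In a \emph{continuous} VAS (CVAS), every step may scale its vector by a rational from $(0,1]$. Reachability is then decidable in polynomial time~\cite{FH}. With control states it is $\mathsf{NP}$-complete~\cite{BH}, already in small fixed dimension~\cite{ABO}, and with a stack it is $\mathsf{NEXP}$-complete~\cite{BMTZ}.

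Balasubramanian, Hague, Majumdar, Thinniyam and Zetzsche~\cite{BHMTZ} recently gave a uniform explanation for decidability results of this kind. They showed that the transition sequences leading from one CVAS configuration to another form an effectively regular language. Continuous counters can therefore be compiled into the finite control of any system that uses them.

The cost of this compilation remained open. The construction in~\cite{BHMTZ} takes Ackermannian time, and for a fixed number $k$ of transitions it is placed at level $k+4$ of the fast-growing hierarchy. The lower bound in~\cite{BHMTZ} is $h$-fold exponential for a CVAS with $9h$ transitions, and thus never goes beyond level~$3$. To our knowledge, neither bound has been improved since.

\subsection{Outline of Main Results}

We close this gap for every $k$: \emph{the correct level is $k-1$}.

For the upper bound, we give a new construction, which produces a deterministic automaton. It rests on a simple description of the language: a word belongs to it exactly when each of its positions lies in a short scattered subword that belongs to it. The work consists in finding out how short.

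For the lower bound, we exhibit a CVAS with $k$ transitions, $k$ counters and entries in $\{-1,0,1,2\}$ whose automata reach level $k-1$. Letting $k$ grow gives an Ackermannian lower bound. This answers the question of~\cite{BHMTZ} about a primitive-recursive construction in the negative.

\subsection{Implications of the Main Results}

A single CVAS with four transitions already needs automata of non-elementary size as its initial configuration varies, and no CVAS with three transitions does. Our description also shows that every CVAS language is definable in first-order logic with two variables.

The blow-up is not an artefact of using automata. We show that comparing the languages of two labelled automata with continuous counters is Ackermann-complete. When they use at most $k\ge4$ nonzero vectors, the problem is complete for level $k-1$.

\section{Preliminaries and Main Results}

\subsection{Preliminaries}

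A \emph{CVAS} is a finite set $\Sigma\subset\zn^d$ of \emph{transitions}, also called \emph{letters}. A \emph{configuration} is a vector in $\qnz^d$, where $\qnz$ denotes the non-negative rationals. A \emph{run} on $w=t_1\cdots t_\ell$ is a sequence of configurations $\bz_0,\dots,\bz_\ell$ with $\bz_i=\bz_{i-1}+\alpha_it_i$ for rational \emph{fractions} $\alpha_i\in(0,1]$. We then write $\bz_0\act{w}\bz_\ell$, and we put
\[ L_\Sigma^{\bx,\by}=\{w\in\Sigma^*\mid \bx\act{w}\by\}. \]
Factors of a word are contiguous, and subwords may be scattered. In a \emph{weak run}, fractions may also be $0$. A weak run on $w$ is thus the same as a run on a subword of $w$.

Throughout, $k=|\Sigma|$, and $n$ is the number of bits needed to write $\Sigma,\bx,\by$. Hence $k,d\le n$, and all integers in the input have absolute value at most $W:=2^n$. Logarithms are binary.

The \emph{fast-growing functions} on positive integers are $F_1(m)=2m$ and $F_{j+1}(m)=F_j^m(m)$, where the superscript denotes iteration. They are monotone in $j$ and $m$. The function $F_2$ is exponential, $F_3$ is a tower, and $m\mapsto F_m(m)$ is Ackermannian. Every elementary function $f$ is bounded by $F_2^c$ for some $c$, and therefore
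\begin{equation}\label{eq:absorb}
f(F_j(m))\le F_{j-1}^{m+c}(m)\le F_j(m+c)\qquad\text{for all }j\ge3.
\end{equation}
We use the complexity classes $\Fast_3=\mathsf{TOWER},\Fast_4,\dots,\Fast_\omega=\mathsf{ACKERMANN}$ of Schmitz~\cite{Schmitz}, with the reductions defined there. His $j$-th function is $m\mapsto F_j(m+1)-1$.

\subsection{Main Result -- An Optimal Construction}

\begin{theorem}\label{thm:upper}
There is an elementary function $e$ such that, given $\Sigma,\bx,\by$, one can compute a DFA for $L_\Sigma^{\bx,\by}$ in time $F_{k-1}(e(n))$ if $k\ge4$, and in time $e(n)$ if $k\le3$. Moreover, $L_\Sigma^{\bx,\by}$ is definable in $\mathsf{FO}^2[<]$, the two-variable first-order logic over words.
\end{theorem}

\subsection{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
For every $k\ge3$, there is a CVAS $\Sigma_k\subset\{-1,0,1,2\}^k$ with $k$ transitions and the following property. For $r\ge2$, let $\bx_r=(\frac1{2^r-1},0,\dots,0)$ and $\by=(1,0,\dots,0)$. Then every NFA for $L_{\Sigma_k}^{\bx_r,\by}$ has at least $F_{k-1}(r-1)$ states.
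\end{theorem}

For fixed $k$, these inputs have $O(r)$ bits, so the two theorems match up to an elementary change of the argument of $F_{k-1}$. For $r=k$, the inputs have $O(k^2)$ bits and the bound is Ackermannian.

\subsection{Comparing Languages}

A \emph{labelled CVASS} over an alphabet $\Gamma$ consists of configurations $\bx,\by$ and an NFA whose edges carry pairs from $(\Gamma\cup\{\varepsilon\})\times\zn^d$. It accepts the $\Gamma$-label of every accepting path whose sequence of vectors leads from $\bx$ to $\by$.

\begin{theorem}\label{thm:inclusion}
Language inclusion and language equivalence of labelled CVASS are $\Fast_\omega$-complete. For each fixed $k\ge4$, they are $\Fast_{k-1}$-complete for systems with at most $k$ distinct nonzero vectors.
\end{theorem}

\section{Examples and Behaviours of CVAS}

\subsection{Averaging Runs}

Let $a=(1)$, $b=(-1)$ and $\bx=\by=(0)$. The word $aabb$ has weak runs with fractions $(1,0,1,0)$ and $(0,1,0,1)$. Their average is a run, so $aabb$ is in the language because two copies of $ab$ cover it. The word $aba$ also contains $ab$, but no copy of $ab$ contains its last position, and it is not in the language. Here the language consists of $\varepsilon$ and the words that are covered by copies of $ab$.

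\subsection{Running Out of Slack}

Now take $a_1=(1,-1,0)$, $a_2=(-1,2,-1)$ and $a_3=(-1,0,2)$. We shall see in Section~\ref{sec:lower} that, for positive $\ell_i$, the word
\[ a_3(a_2a_1)^{\ell_1}\,a_3(a_2a_1)^{\ell_2}\cdots a_3(a_2a_1)^{\ell_s} \]
leads from $(\frac17,0,0)$ to $(1,0,0)$ if and only if $\prod_i\frac{1+2^{-\ell_i}}2\le\frac17$.

The least possible $s$ is $3$. Given this choice, the least possible $\ell_1$ is $3$. Then $\ell_2$ must be at least $6$, and if it equals $6$, then $\ell_3$ must be at least $12$. The resulting product is $\frac17(1-2^{-24})$. Each economical choice uses up nearly all of the remaining slack and forces the next block to be longer. The lower bound nests this effect, with one letter per level. The upper bound shows that nothing worse can happen.

\section{Key Concepts and Proof Overview}

\subsection{Proof Overview}

Until Section~\ref{sec:lower}, we fix $\Sigma,\bx,\by$ and write $L=L_\Sigma^{\bx,\by}$. We first reduce Theorem~\ref{thm:upper} to finding short subwords of a given $w\in L$. To find them, we cut $w$ into factors. If a factor repeats all its letters very often, it can execute any sufficiently simple solution of a linear system. If it does not, we cut it into factors with fewer letters. Each drop in the number of letters costs one level of the hierarchy. Factors with two letters are treated by a separate elementary argument, which saves the last level.

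\subsection{Covers}

\begin{lemma}[Covering]\label{lem:cover}
A non-empty word $w$ belongs to $L$ if and only if every position of $w$ lies in a subword that belongs to $L$.
\end{lemma}
\begin{proof}
For one direction, take $w$ itself as the subword. For the other, each position has a positive fraction in some weak run on $w$ from $\bx$ to $\by$. The average of these $|w|$ weak runs is a run.
\end{proof}

The \emph{cover length} of $L$ is the least $M$ such that every position of every $w\in L$ lies in a subword of length at most $M$ that belongs to $L$.

\begin{proposition}\label{prop:dfa}
Given an upper bound $M$ on the cover length, one can compute a DFA for $L$ in time elementary in $M+n$. Moreover, $L$ is definable in $\mathsf{FO}^2[<]$.
\end{proposition}
\begin{proof}
Let $\Sub(u)$ be the set of subwords of $u$ of length at most $M$. The \emph{profile} of $w$ consists of $\Sub(w)$ and the set of all triples $(\Sub(u),t,\Sub(v))$ with $t\in\Sigma$ and $w=utv$. The profile of $w$ and a letter $t'$ determine the profile of $wt'$. So the profiles are the states of a DFA of elementary size.

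The empty word is in $L$ iff $\bx=\by$. By Lemma~\ref{lem:cover} and the choice of $M$, a non-empty word is in $L$ iff each triple $(U,t,V)$ of its profile admits $u\in U$ and $v\in V$ with $utv\in L$. Membership of a given word in $L$ is a linear feasibility problem, so we can compute the final states.

The same condition is a formula ``for every position $i$'' followed by a finite disjunction of statements ``$i$ carries $t$, $u$ occurs to its left, and $v$ occurs to its right''. Each of these can be written by requantifying two variables.
\end{proof}

This already gives a short proof of regularity. By Higman's lemma~\cite{Higman}, the triples $(u,t,v)$ with $utv\in L$ have finitely many minimal elements under the componentwise subword order. Hence the cover length is finite.

\subsection{Rounds and the Shortening Theorem}

A word $v$ \emph{has $R$ rounds} if it is a concatenation of $R$ factors, each of which contains every letter occurring in $v$.

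Suppose $v$ has $j\ge3$ distinct letters and does not have $R$ rounds. Repeatedly remove the shortest prefix that contains all $j$ letters. This succeeds fewer than $R$ times. Each removed prefix is a word with fewer than $j$ distinct letters followed by a single letter. So we can \emph{split} $v$ into at most $2R$ factors, each with fewer than $j$ distinct letters.

\begin{theorem}[Shortening]\label{thm:short}
There is a monotone elementary function $T$, independent of the CVAS, such that the following holds for all $m\ge n$. Let $w\in L$ be a concatenation of at most $m$ factors, and suppose that each factor with at least three distinct letters has $T(m)$ rounds. Then every position of $w$ lies in a subword of length at most $T(m)$ that belongs to $L$.
\end{theorem}

\subsection{Proof of the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $w\in L$ and $g(m)=m+2T(m)$. We maintain a factorisation of $w$ and a bound $m$ on its number of factors, starting with the single factor $w$ and $m=n$. While some factor with at least three distinct letters does not have $T(m)$ rounds, we split it and replace $m$ by $g(m)$.

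Define $G_2(m)=m$ and $G_j(m)=(G_{j-1}\circ g)^{m+1}(m)$. We claim that a sequence of splits that only concerns factors with at most $j$ distinct letters raises the bound from $m$ to at most $G_j(m)$. Such a sequence creates no new factors with $j$ letters, so it splits at most $m$ of them. Before, between and after these splits, induction on $j$ applies. This proves the claim, and it also shows that the process stops.

Choose $c_0$ with $g\le F_2^{c_0}$, and a power of two $c$ with $c\ge2(1+c_0+\log c)$. We show that $G_j(m)\le F_j(cm)$. This is clear for $j=2$. For $j\ge3$, induction gives
\[ G_{j-1}(g(m))\le F_{j-1}(c\,g(m))\le F_{j-1}^{1+\log c+c_0}(m), \]
and hence $G_j(m)\le F_{j-1}^{cm}(m)\le F_j(cm)$.

Only the first split can concern a factor with $k$ distinct letters. So the final bound is at most $g(n)$ if $k\le3$, and at most $F_{k-1}(c\,g(n))$ if $k\ge4$. By Theorem~\ref{thm:short}, applying $T$ to these numbers bounds the cover length. The resulting bound can be computed in time elementary in its value. Proposition~\ref{prop:dfa} and \eqref{eq:absorb} finish the proof.
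\end{proof}

\myparagraph{Division of the Proof into Sections}
It remains to prove Theorem~\ref{thm:short}. Section~\ref{sec:rounding} provides two general ingredients. Section~\ref{sec:two} analyses factors with two letters and completes the proof.

\section{Rounding Runs}\label{sec:rounding}

Fix $w\in L$ and a run on $w$ from $\bx$ to $\by$, the \emph{reference run}. The \emph{amount} of a letter in a weak run is the sum of the fractions of its occurrences. The \emph{summary} of a weak run consists of its source, its vector of amounts and its target.

A \emph{candidate} for a factor $v$ of $w$ is a triple $(\bp,\pi,\bp')$ of non-negative rational vectors with $\bp'=\bp+\sum_t\pi(t)t$ that has the same zero entries as the summary of the reference run on $v$. For a positive integer $H$, it is \emph{$H$-bounded} if its nonzero entries lie in $[1/H,H]$. It is \emph{realised with cost $\kappa$} by a weak run on $v$ that has this summary and at most $\kappa$ nonzero fractions.

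\subsection{First Ingredient: Factors with Many Rounds}

The next lemma is a quantitative form of a known argument: make the relevant counters positive, then follow a straight line in small steps. See~\cite{FH}, \cite[Prop.~4.5]{BH} and the Lifting Runs Theorem of~\cite{BHMTZ}. Put
\[ R(H)=2kWH^2(4W)^{k+1}+2. \]

\begin{lemma}\label{lem:long}
If a factor $v$ has $R(H)$ rounds, then every $H$-bounded candidate $(\bp,\pi,\bp')$ for $v$ can be realised with cost $(k+1)R(H)$. One prescribed position of $v$ can be given a positive fraction.
\end{lemma}
\begin{proof}
Let $\gamma=1/(4W)$ and $\eta=\gamma^{k+1}/(2H)$. Call a counter \emph{active} if some letter of $v$ changes it.

In the first round, select the first occurrence of each letter, and also the prescribed position if it lies there. Fire the $i$-th selected position with fraction $\gamma^i/H$. Note that $W\sum_{i\ge1}\gamma^i\le1/3$. Let $c$ be an active counter.
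\begin{itemize}
\item If $\bp(c)>0$, then $c$ starts at $1/H$ or more and changes by at most $1/(3H)$.
\item If $\bp(c)=0$, then $c$ also starts at $0$ in the reference run on $v$. So the first letter that changes $c$ increases it. This position is selected, say as the $i$-th. It adds at least $\gamma^i/H$, and the later selected positions remove at most a third of $\gamma^i/H$.
\end{itemize}
We obtain a weak run from $\bp$ to some $\bq$ whose active counters are at least $\eta$. Reversing time and using last occurrences, we get a weak run on the last round from some $\bq'$ to $\bp'$, where the active counters of $\bq'$ are at least $\eta$.

These two weak runs use at most $2/(3H)$ of each letter. So for each letter $t$ of $v$, an amount $\pi'(t)\in(0,H]$ remains. In each of the $R'=R(H)-2$ middle rounds, select one occurrence of every letter $t$, including the prescribed position if it lies there. Fire it with fraction $\pi'(t)/R'\le1$. Between rounds, the configuration lies on the segment from $\bq$ to $\bq'$. Within a round, a counter moves by at most $kWH/R'=\eta$. Hence no counter becomes negative.
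\end{proof}

\subsection{Second Ingredient: Small Solutions}

Our linear systems will contain letter counts of $w$, on which we have no bound. These counts only occur as non-negative right-hand sides, where they are harmless. The proof uses the decomposition into sign-compatible rays that is familiar from proximity results such as~\cite{CGST}.

\begin{lemma}\label{lem:small}
Let $P=\{\bp\in\qnz^N\mid E\bp=\bm b,\ G\bp\le\bm g\}$. Suppose that $E,G,\bm b$ have integer entries of absolute value at most $\Lambda\ge1$, and that $\bm g$ has arbitrary entries from $\nn$. For each $\bp\in P$, there is a point of $P$ with the same zero entries whose other entries lie in $[1/H,H]$, where $H=((N+1)\Lambda)^{N+2}$.
\end{lemma}
\begin{proof}
After deleting coordinates, we may assume that $\bp$ is positive. Let $\Delta=(N+1)!\,\Lambda^{N+1}$. Consider the cone of all $(\bq,s)\ge0$ such that $E\bq=s\bm b$, with $(G\bq)_i\ge0$ whenever $(G\bp)_i\ge0$, and $(G\bq)_i\le0$ otherwise. By Carath\'eodory's theorem and Cramer's rule,
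\[ (\bp,1)=\sum_j\mu_j(\bq_j,s_j) \]
for at most $N+1$ integer vectors $(\bq_j,s_j)$ of this cone with entries at most $\Delta$, and $\mu_j>0$.

Let $\bp'=\sum_j\min(\mu_j,1)\bq_j$. If $s_j>0$, then $\mu_j\le1$, so $E\bp'=\bm b$. By the sign conditions, $(G\bp')_i\le\max(0,(G\bp)_i)\le\bm g_i$. Thus the polytope $P\cap[0,(N+1)\Delta]^N$ contains the positive vector $\bp'$.

For each coordinate, choose a vertex of this polytope at which the coordinate is positive. All right-hand sides are integers, so by Cramer's rule the coordinate is at least $1/\Delta$ there. The average of these vertices has the required properties.
\end{proof}

\section{Factors with Two Letters}\label{sec:two}

Splitting a two-letter factor into its blocks could make the linear system exponentially larger, and this could happen once for every such factor. We now show how to make do with a polynomial increase each time.

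\subsection{Stretches}

Let $v$ be a factor of $w$ over two letters $a,b$. A counter is \emph{$a$-limiting} if $a$ decreases it and $b$ increases it, and \emph{$b$-limiting} in the opposite case. Every other counter is monotone along $v$, so it stays non-negative if it is non-negative at both ends.

For $a$-limiting counters $c,c'$, the difference $\bz(c)/|a(c)|-\bz(c')/|a(c')|$ is not affected by $a$. It is therefore monotone along $v$, whatever the fractions are. The same holds for $b$-limiting counters, with $b$ in place of $a$. In the reference run, the sign ($-$, $0$ or $+$) of each difference changes at most twice. We \emph{isolate} each letter at which a sign changes, that is, we make it a factor of its own. This cuts $v$ into at most $2d^2+1$ isolated letters and \emph{stretches}.

In a stretch, if there are $a$-limiting counters, one of them minimises $\bz(c)/|a(c)|$ throughout. We fix such a counter, and likewise a $b$-limiting one, and call them \emph{critical}. The \emph{order constraints} of a factor of the stretch say that the critical counters are minimal at its source and at its target. They are homogeneous inequalities with integer coefficients bounded by $W$. By monotonicity, \emph{to realise a candidate that satisfies the order constraints, it suffices to keep the critical counters non-negative}.

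We write $A,B$ for the amounts of $a,b$, and $z_1,z_2$ for the values of the $a$-limiting and the $b$-limiting critical counter. On these counters, write $a=(-a_1,a_2)$ and $b=(b_1,-b_2)$, with integers $a_i,b_i\in[1,W]$. If both critical counters exist, put $D=a_2b_1-a_1b_2$. The stretch is then \emph{parallel} if $D=0$, \emph{expanding} if $D>0$, and \emph{contracting} if $D<0$.

\subsection{Explicit Descriptions}

A \emph{block} is a maximal factor consisting of copies of one letter.

\begin{lemma}\label{lem:flat}
Let $u\in\{a,b\}^*$. Consider the non-negative source values and amounts $A,B$ for which some fractions in $[0,1]$ on $u$ have these amounts and keep the following counters non-negative:
\begin{enumerate}
\item[(i)] at most one critical counter, or
\item[(ii)] both critical counters, where $D=0$ and $u$ has $\ell$ blocks.
\end{enumerate}
This set is defined by linear inequalities ``$\dots\le g$'' with $g\in\nn$ and integer coefficients. The coefficients are bounded by $W$ in case (i) and by $(2\ell+2)W^2$ in case (ii). At most $A+B+2$ nonzero fractions are needed in case (i), and at most $A+B+\ell$ in case (ii).
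\end{lemma}
\begin{proof}
(i) We need $A\le|u|_a$ and $B\le|u|_b$, and without a counter this is all. Otherwise, suppose by symmetry that the counter is $a$-limiting, with source value $z_1$. It is optimal to fire $b$ as early and $a$ as late as possible, which uses at most $A+B+2$ positions. For $u=u'u''$, the value after $u'$ is then
\[ z_1+b_1\min(B,|u'|_b)-a_1\max(0,A-|u''|_a). \]
All these values are non-negative if and only if
\[ a_1A-b_1B-z_1\le0\quad\text{and}\quad a_1A-z_1\le\min_{u=u'u''}\bigl(b_1|u'|_b+a_1|u''|_a\bigr). \]

(ii) Let $X_j$ be $a_1a_2$ times the amount of $a$ in the first $j$ blocks, and let $Y_j$ be $b_1a_2$ times the amount of $b$ in them. Since $D=0$, the two counters are non-negative after block $j$ if and only if
\[ X_j-Y_j\le a_2z_1\quad\text{and}\quad Y_j-X_j\le a_1z_2, \]
where $z_1,z_2$ are the source values. Within a block, the counters are monotone. The remaining conditions are
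\[ X_0=Y_0,\qquad X_\ell-X_0=a_1a_2A,\qquad Y_\ell-Y_0=b_1a_2B, \]
and that each $X_j-X_{j-1}$ and $Y_j-Y_{j-1}$ lies between $0$ and a natural number given by block $j$.

This is a system of difference constraints in $2\ell+2$ unknowns. It is solvable iff every simple cycle of its constraint graph has non-negative weight. Each edge weight is a natural number or one of $a_2z_1$, $a_1z_2$, $\pm a_1a_2A$, $\pm b_1a_2B$. So each cycle gives an inequality of the stated form. Finally, within each block we can concentrate the amount on as few positions as possible.
\end{proof}

\subsection{Expanding and Contracting Stretches}

Reversing time and negating the letters turns a contracting stretch into an expanding one. We treat the expanding case, and transfer all definitions and statements to the contracting case by this symmetry. Let
\[ \chi=(a_2+b_2)z_1+(a_1+b_1)z_2,\qquad\text{so that}\qquad z_1+z_2\le\chi\le2W(z_1+z_2). \]
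Firing either letter with fraction $\alpha$ increases $\chi$ by exactly $D\alpha$, where $1\le D\le W^2$. At the start of a non-empty stretch, the reference run has $\chi>0$, because it fires the first letter with a positive fraction.

We isolate the letter, if any, that takes $\chi$ from below $1$ to at least $1$. Each remaining stretch is then \emph{low}, with $\chi\le1$ throughout, or \emph{high}, with $\chi\ge1$ throughout. For a low stretch, we add ``$\chi\le1$ at the target'' to the order constraints. The \emph{height} of a stretch is $\log(\chi_{\mathrm{end}}/\chi_{\mathrm{start}})$, taken in the reference run.

\begin{lemma}\label{lem:lowheight}
An expanding stretch of height at most $Q$ can be cut into at most $8W^2Q+1$ factors. Each is a single letter, or its summary satisfies $z_i\ge W(A+B)$ at the source for some $i\in\{1,2\}$.
\end{lemma}
\begin{proof}
Starting from a configuration with value $\chi$, take the longest factor with $A+B\le\chi/(4W^2)$, isolate the next letter, and repeat. At the source of such a factor, $\max(z_1,z_2)\ge\chi/(4W)\ge W(A+B)$. The factor and the next letter together multiply $\chi$ by at least $1+1/(4W^2)$. So every $4W^2$ repetitions at least double $\chi$.
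\end{proof}

Under the constraint $z_i\ge W(A+B)$, counter $i$ cannot become negative. Such a factor is therefore covered by Lemma~\ref{lem:flat}(i).

\begin{lemma}\label{lem:highheight}
Let $K=4W^3H^2$ and $s=\lceil2W^2\log K\rceil$. If an expanding stretch has height at least $4s\log K$, then every $H$-bounded candidate that satisfies its order constraints can be realised with cost $2sH$.
\end{lemma}
\begin{proof}
Suppose amounts $A,B$ lead from non-negative values $(z_1,z_2)$ to non-negative values, and change $\chi$ from $\chi_0$ to $\chi_1$. Then $A\le z_1+WB$ and $B\le z_2+WA$. Hence $A+B\le\chi_0+2W\min(A,B)$, and so
\[ \chi_1\le(1+W^2)\chi_0+2W^3\min(A,B). \]
In particular, a single step multiplies $\chi$ by at most $K$, and
\begin{equation}\label{eq:both}
\chi_1\ge K\chi_0\quad\text{implies}\quad\min(A,B)\ge H^2\chi_0.
\end{equation}

\emph{The stretch contains enough letters.} Repeatedly cut off the shortest factor on which the reference run multiplies $\chi$ by at least $K$. Each such factor multiplies $\chi$ by at most $K^2$, so there are at least $2s$ of them. By \eqref{eq:both}, each contains both letters. If the stretch is high, each contains at least $H$ copies of both. Thus the stretch has the subword $(a^Cb^C)^s$, where $C=1$ if it is low and $C=H$ if it is high.

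Let $A^*,B^*$ be the amounts of the candidate. Then $A^*,B^*\le C$. In the high case, this is $H$-boundedness. In the low case, $A^*+B^*$ is at most the target value of $\chi$, which is at most $1$.

\emph{These letters suffice.} The source of the candidate has the same zero entries as the reference source, so it has $\chi\ge1/H$. From this source, ignoring upper bounds on fractions, fire $a$ until $z_1=0$ and then $b$ until $z_2=0$. Do this $s$ times. One repetition has total amount at least $(z_1+z_2)/W\ge\chi/(2W^2)$, so it multiplies $\chi$ by at least $1+1/(2W^2)$. In total, $\chi$ grows by a factor of at least $K$. By \eqref{eq:both}, both accumulated amounts reach $H$.

Now replace the accumulated amounts $(A_t,B_t)$ at each time $t$ by $(\min(A_t,A^*),\min(B_t,B^*))$. If $B_t\le B^*$, the new value of $z_1$ is at least its old value. If $B_t>B^*$, it is at least its value at the candidate's target. So $z_1$ stays non-negative, and by symmetry so does $z_2$. The total amounts are now $A^*$ and $B^*$. Each of the $2s$ phases has amount at most $C$, so the phases can be executed on $(a^Cb^C)^s$.
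\end{proof}

\subsection{Proof of the Shortening Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Fix a position $i$ of $w$. If it lies in a factor with at most two distinct letters, isolate it. Cut all factors with at most two distinct letters into isolated letters and stretches as above. (A factor with one letter is a stretch without critical counters.) Since $d\le m$, there are now $m'=O(m^3)$ factors. We define the \emph{weight} of a stretch as follows:
\begin{itemize}
\item for a parallel stretch, it is the logarithm of its number of blocks;
\item for an expanding or contracting stretch, it is its height;
\item for any other stretch, it is $0$.
\end{itemize}

\myparagraph{The Linear System}
Let $Q\ge2^m$ be an integer, to be chosen below. Call a stretch \emph{light} if its weight is at most $Q$, and \emph{heavy} otherwise. Cut the light expanding and contracting stretches by Lemma~\ref{lem:lowheight}, and call all resulting factors of $w$ \emph{pieces}.

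We introduce non-negative unknowns for the configurations at the boundaries of pieces and for the amounts within each piece. The constraints are:
\begin{enumerate}
\item The first configuration is $\bx$ and the last is $\by$. The target of each piece is its source plus the effect of its amounts.
\item An isolated letter has amount at most $1$.
\item Every other piece that lies in a stretch satisfies its order constraints.
\item The pieces from Lemma~\ref{lem:lowheight} that are not isolated letters satisfy the inequality of that lemma, and the inequalities of Lemma~\ref{lem:flat}(i) for the other critical counter.
\item Stretches with at most one critical counter, and light parallel stretches, satisfy the inequalities of Lemma~\ref{lem:flat}.
\end{enumerate}
The reference run gives a solution. As $W\le Q$, there are $Q^{O(1)}$ unknowns. After clearing denominators, all coefficients and the right-hand sides of the equations are bounded by $2^{O(Q)}$. All inequalities have right-hand sides in $\nn$.

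By Lemma~\ref{lem:small}, there is a solution that provides an $H$-bounded candidate for every piece, where $H=2^{Q^c}$ for an absolute constant $c$.

\myparagraph{Choosing the Threshold}
Both $\log R(H)$ and the height required in Lemma~\ref{lem:highheight} are polynomial in $Q$. So there is an absolute integer constant $c'\ge2$ with the following property: a stretch of weight above $Q^{c'}$ has $R(H)$ rounds if it is parallel, and meets the hypothesis of Lemma~\ref{lem:highheight} if it is expanding or contracting.

Put $Q_0=2^m$ and $Q_{t+1}=Q_t^{c'}$. There are at most $m'$ weights, so for some $t\le m'$, no weight lies in $(Q_t,Q_{t+1}]$. We choose $Q=Q_t$. Then $Q$, $H$ and $R(H)$ are bounded by elementary functions of $m$ alone.

\myparagraph{Realising the Candidates}
Let $T(m)$ be at least this bound on $R(H)$. Then every candidate can be realised, with cost elementary in $m$:
\begin{itemize}
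\item for factors with at least three distinct letters and for heavy parallel stretches, by Lemma~\ref{lem:long};
\item for the other heavy stretches, by Lemma~\ref{lem:highheight};
\item for isolated letters directly, and for all remaining pieces by Lemma~\ref{lem:flat}.
\end{itemize}
Together, these form a weak run on $w$ from $\bx$ to $\by$. Position $i$ receives a positive fraction: either it is the prescribed position in Lemma~\ref{lem:long}, or it is isolated and its amount is positive as in the reference run. The number of nonzero fractions is bounded by an elementary function of $m$, and we take $T(m)$ to exceed this bound too.
\end{proof}

\section{Comparison with the Path-Scheme Decomposition}

\myparagraph{Similarities}
The construction in~\cite{BHMTZ} refines a list of path-schemes until their union is $L$. Our splitting step plays the role of their decompositions, and it terminates for the same reason: a component is replaced by components over fewer letters. Our lower bound also follows their strategy of singling out a least accepted word and pumping down its last loop.

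\myparagraph{Differences}
The Covering Lemma lets us study one word and one position at a time. It also lets us skip letters, so we never have to track the order of first and last appearances in the automaton. Section~\ref{sec:two} has no counterpart in~\cite{BHMTZ}. Without it, our count would give level $k$.

In the lower bound of~\cite{BHMTZ}, each further exponential uses fresh counters and transitions. Ours reuses the same lower-level letters in every iteration of a loop. One further letter therefore iterates the whole construction.

\section{Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Fix $k\ge3$ and number the counters $0,\dots,k-1$. Let $\be_0,\dots,\be_{k-1}$ be the unit vectors, and put $\be_k=\bm0$. The CVAS $\Sigma_k$ consists of
\[ a_j=2\be_{j-1}-\be_0-\be_j\qquad(1\le j\le k). \]
Thus $a_1$ moves mass from counter $1$ to counter $0$. For $j\ge2$, the letter $a_j$ draws mass from counter $j$ (from outside if $j=k$), but it needs an equal mass from counter $0$ to do so. Both end up in counter $j-1$, from where the lower letters must bring them back.

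\myparagraph{Nested Words and Their Values}
Let $\cN_1=\{a_1\}$ and $\cN_j=(a_j\cN_{j-1})^+$. Define
\[ \val(a_1)=0,\qquad \val(a_ju_1\cdots a_ju_\ell)=\prod_{i=1}^{\ell}\frac{1+\val(u_i)}2\quad(u_i\in\cN_{j-1}). \]
All values lie in $[0,1)$. This recursion is reminiscent of the fusible numbers, whose gaps also shrink at a fast-growing rate~\cite{ENX}, but we use no results about them.

\begin{lemma}\label{lem:value}
For $w\in\cN_k$ and rational $0<\tau<1$, we have $\tau\be_0\act{w}\be_0$ if and only if $\val(w)\le\tau$.
\end{lemma}
\begin{proof}
\emph{Necessity.} Define linear forms
\[ S_j(\bz)=\bz(0)+\dots+\bz(j),\qquad P_1=S_0,\qquad P_j=\tfrac12(S_{j-1}+P_{j-1}). \]
The form $P_j$ involves only the counters $0,\dots,j-1$ and gives counter $0$ the coefficient $1$. On configurations, $0\le P_j\le S_{j-1}$. We show by induction on $j$ that
\begin{equation}\label{eq:potential}
w\in\cN_j\ \text{ and }\ \bz\act{w}\bz'\qquad\text{imply}\qquad\val(w)\,P_j(\bz')\le P_j(\bz).
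\end{equation}
For $j=1$, the left side of the inequality is $0$. For $j\ge2$, it suffices to treat $\bz\act{a_j}\bz''\act{u}\bz'$ with $u\in\cN_{j-1}$, and then to multiply the resulting inequalities.

The letter $a_j$ raises $S_{j-1}$ by its fraction and lowers $P_{j-1}$ by the same number, so $P_j(\bz'')=P_j(\bz)$. The letters of $u$ preserve $S_{j-1}$. Let $\sigma=S_{j-1}(\bz'')=S_{j-1}(\bz')$ and $\nu=\val(u)$. Since $(1-\nu)(\sigma-P_{j-1}(\bz'))\ge0$, we get
\[ (1+\nu)P_j(\bz')\le\sigma+\nu P_{j-1}(\bz')\le\sigma+P_{j-1}(\bz'')=2P_j(\bz). \]
This proves \eqref{eq:potential}. For $j=k$, $\bz=\tau\be_0$ and $\bz'=\be_0$, it says that $\val(w)\le\tau$.

\emph{Sufficiency.} We show by induction on $j$ that, for $w\in\cN_j$ and rational $\mu\in(0,1]$,
\begin{equation}\label{eq:drain}
\val(w)\,\mu\,\be_0+(1-\val(w))\,\mu\,\be_j\act{w}\mu\,\be_0.
\end{equation}
For $j=1$, fire $a_1$ with fraction $\mu$. For $w=a_ju_1\cdots a_ju_\ell$, let $\nu_i=\val(u_i)$. Put $\mu_\ell=\mu$ and $\mu_{i-1}=\mu_i(1+\nu_i)/2$, so that $\mu_0=\val(w)\mu$. From $\mu_{i-1}\be_0+(\mu-\mu_{i-1})\be_j$, fire $a_j$ with fraction $\mu_i(1-\nu_i)/2\in(0,1]$. This leads to
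\[ \nu_i\mu_i\,\be_0+(1-\nu_i)\mu_i\,\be_{j-1}+(\mu-\mu_i)\,\be_j. \]
By induction, $u_i$ leads from there to $\mu_i\be_0+(\mu-\mu_i)\be_j$. This proves \eqref{eq:drain}.

If $\val(w)\le\tau$, apply \eqref{eq:drain} with $j=k$ and $\mu=(1-\tau)/(1-\val(w))$. Adding $(1-\mu)\be_0$ to all configurations gives a run from $\tau\be_0$ to $\be_0$.
\end{proof}

\myparagraph{The Least Word}
We order each $\cN_j$ totally. Put $a_ju_1\cdots a_ju_\ell\prec a_ju'_1\cdots a_ju'_{\ell'}$ if $\ell<\ell'$, or if $\ell=\ell'$ and $u_i\prec u'_i$ at the first index where the two sequences differ.

For $r\ge2$, define $\Phi_1(r)=r$ and $w_1(r)=a_1$. For $j\ge2$, write $r_i=\Phi_{j-1}^i(r)$ and define
\[ \Phi_j(r)=r+\Phi_{j-1}^r(r),\qquad w_j(r)=a_j\,w_{j-1}(r_0)\ a_j\,w_{j-1}(r_1)\cdots a_j\,w_{j-1}(r_{r-1}). \]
In particular, $w_2(r)=(a_2a_1)^r$ and $\Phi_2=F_1$. By induction, $\Phi_j\ge F_{j-1}$ for all $j\ge2$.

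\begin{lemma}\label{lem:least}
The word $w_j(r)$ is the $\prec$-least word of $\cN_j$ with value at most $1/(2^r-1)$, and
\begin{equation}\label{eq:exact}
1+\val(w_j(r))=\frac{1-2^{-\Phi_j(r)}}{1-2^{-r}}.
\end{equation}
\end{lemma}
\begin{proof}
A value $\nu$ is at most $1/(2^r-1)$ iff $1+\nu\le1/(1-2^{-r})$. So \eqref{eq:exact} implies the bound on the value. We use induction on $j$, and the case $j=1$ is clear. For $j\ge2$, the induction hypothesis gives a telescoping product:
\begin{equation}\label{eq:telescope}
\prod_{h<i}\bigl(1+\val(w_{j-1}(r_h))\bigr)=\frac{1-2^{-r_i}}{1-2^{-r}}\qquad(0\le i\le r).
\end{equation}
Taking $i=r$ shows that $\val(w_j(r))=(2^{-r}-2^{-\Phi_j(r)})/(1-2^{-r})$, which is \eqref{eq:exact}.

Now let $w\prec w_j(r)$. If $w$ has fewer than $r$ copies of $a_j$, then $\val(w)\ge2^{-(r-1)}>1/(2^r-1)$. Otherwise, $w$ has exactly $r$ copies. At the first difference, it has some $u\prec w_{j-1}(r_i)$ in place of $w_{j-1}(r_i)$. By induction, $1+\val(u)>1/(1-2^{-r_i})$. All later values are non-negative, so \eqref{eq:telescope} yields
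\[ \val(w)\ge2^{-r}\,\frac{1-2^{-r_i}}{1-2^{-r}}\,(1+\val(u))>\frac1{2^r-1}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L=L_{\Sigma_k}^{\bx_r,\by}$. By Lemmas~\ref{lem:value} and~\ref{lem:least}, $w_k(r)$ is the least word of $\cN_k\cap L$. Write $w_k(r)=v_0(a_2a_1)^N$, where $v_0$ ends in $a_3$. Parameters never decrease when we descend in the definition of $w_k(r)$, so
\[ N\ge\Phi_{k-1}^{r-1}(r)\ge F_{k-2}^{r-1}(r-1)=F_{k-1}(r-1). \]
Shortening the last loop gives a $\prec$-smaller word, and lengthening it lowers the value. Hence, for $t\ge1$,
\begin{equation}\label{eq:yardstick}
v_0(a_2a_1)^t\in L\quad\text{if and only if}\quad t\ge N.
\end{equation}
Suppose an NFA for $L$ has fewer than $N$ states. An accepting path for $w_k(r)$ is then in the same state after $v_0(a_2a_1)^t$ for two different $t\in\{1,\dots,N\}$. Removing the part in between contradicts \eqref{eq:yardstick}.
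\end{proof}

\section{Inclusion and Equivalence}

We now prove Theorem~\ref{thm:inclusion}. For the upper bounds, note that edges with the zero vector do not affect the counters. So we can use Theorem~\ref{thm:upper} to replace the counters of each system by a DFA, and then compare two NFAs. By \eqref{eq:absorb}, this stays within the claimed classes.

For hardness, one system proposes a computation and the other looks for an error in it, as in the classical arguments of Meyer and Stockmeyer~\cite{MS}. Property \eqref{eq:yardstick} allows the second system to count.

\myparagraph{The Source Problem}
For $3\le j<\omega$, halting of a deterministic Minsky machine $\mathcal M$ whose counters sum to less than $F_j(|\mathcal M|+1)$ is $\Fast_j$-complete. With $j=|\mathcal M|+1$, it is $\Fast_\omega$-complete~\cite[Section~2.3]{Schmitz}.

A halting computation repeats no configuration. By \eqref{eq:absorb}, it therefore has fewer than $F_j(r-1)$ steps, where $r=|\mathcal M|+c$ for an absolute constant $c$. Let $k=j+1$, and take $L$, $v_0$ and $N\ge F_j(r-1)$ from the preceding proof.

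Consider the sequences $\gamma$ of instructions (increments, decrements and zero tests) that follow the control graph of $\mathcal M$ from the initial to the halting state, and then continue with at least one dummy instruction. They form a regular set $I$. An \emph{inspection} of $\gamma\in I$ consists of a counter, a proper prefix of $\gamma$, and a sign $s\in\{+1,-1\}$. The sign $+1$ is allowed only if the prefix is followed by a zero test of that counter. Let $\beta$ be the number of increments minus the number of decrements of that counter in the prefix. Then $\gamma$ is a correct computation iff no inspection has $s\beta\ge1$.

\myparagraph{The Two Systems}
Both systems read words $v\gamma$, where $v\in\Sigma_k^*$ ends in $a_3$, $\gamma\in I$, and $v(a_2a_1)^{|\gamma|}\in\cN_k$. The system $\mathcal V_1$ accepts if $v(a_2a_1)^{|\gamma|}\in L$. The system $\mathcal V_2$ accepts if
\begin{enumerate}
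\item[(a)] some word of $\cN_k\cap L$ is $\prec$-smaller than $v(a_2a_1)^{|\gamma|}$, or
\item[(b)] some inspection satisfies $v(a_2a_1)^{|\gamma|+s\beta-1}\in\cN_k\cap L$.
\end{enumerate}
Each condition asks whether a finite transducer can turn the input into a word of $L$. Such a transducer is a labelled CVASS with vectors in $\Sigma_k\cup\{\bm0\}$ and configurations $\bx_r,\by$.

The transducers have polynomial size. For (b), guess the inspection, and output zero, one or two copies of $a_2a_1$ per instruction, with none for the last dummy. For (a), the relation $\prec$ on $\cN_h$ is the union of two relations:
\begin{itemize}
\item the pairs of words in $\cN_h$ in which the first has fewer copies of $a_h$;
\item the pairs $(p\,a_hu\,q,\ p\,a_hu'q')$ with $u\prec u'$ in $\cN_{h-1}$, where $p,q,q'\in(a_h\cN_{h-1})^*$ and $|q|_{a_h}=|q'|_{a_h}$.
\end{itemize}
Unfolding this description gives a rational expression of size $O(k^2)$.

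\myparagraph{Correctness}
A word accepted by $\mathcal V_1$ fails (a) exactly when $v(a_2a_1)^{|\gamma|}=w_k(r)$, that is, when $v=v_0$ and $|\gamma|=N$. By \eqref{eq:yardstick}, such a word satisfies (b) iff some inspection has $s\beta\ge1$. Hence $L(\mathcal V_1)\not\subseteq L(\mathcal V_2)$ iff $I$ contains a correct computation of length $N$. This holds iff $\mathcal M$ halts.

The classes in question are closed under complement, so inclusion is hard for them. Finally, the two systems have the same vectors and configurations, so their union is again such a system. Comparing it with $\mathcal V_2$ shows that equivalence is hard as well. \qed

\section{Conclusion}

Automata for CVAS languages have Ackermannian size in the worst case. With $k\ge4$ transitions, their size and the time needed to build them lie exactly at level $k-1$ of the fast-growing hierarchy.

\myparagraph{Dimension}
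We have not determined the level as a function of the number $d$ of counters. Theorem~\ref{thm:lower} shows that it is at least $d-1$. Our upper bound does not limit it, because a CVAS of fixed dimension may have any number of transitions. We expect level $d+O(1)$, but we have not proved even a primitive-recursive bound for fixed $d$.

\myparagraph{Reachability}
Our lower bounds concern representing and comparing languages. Reachability in a particular class of systems with continuous counters can be much easier, as it is for finite-state and pushdown systems~\cite{BH,BMTZ}. Theorem~\ref{thm:lower} shows that a primitive-recursive algorithm for a richer class, such as higher-order pushdown systems, will have to avoid building the full automaton.

\end{document}
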